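\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\PB}{\mathcal{PB}_X}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rr}[2]{\operatorname{rank}(#1\,{:}\,#2)}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Codom}{Codom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\SR}{SR}

\numberwithin{equation}{section}
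\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Generation in infinite partial Brauer monoids: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of East's theorems on the submonoids of an infinite partial Brauer monoid generated by idempotents and one- or two-sided units. These cover the descriptions of the submonoids, their relative ranks, their Sierpi\'nski ranks and the Bergman property. That the whole monoid has Sierpi\'nski rank $2$ is proved with one shift and one involution. Products of idempotents are obtained from a single move, and the relative ranks from a counting identity and a gluing rule. We also correct two of the original classifications of smallest generating sets.
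\end{abstract}

\tableofcontents

\section{Introduction}

Which elements of a semigroup are products of idempotents? Howie answered this question for transformations of a set \cite{Howie}, and Erdos for matrices \cite{Erdos}. For infinite sets the answer compares certain cardinals attached to a transformation. Higgins, Howie and Ru\v skuc \cite{HHR} went on to study products of idempotents with injections, surjections and permutations. Analogues for infinite partition monoids were found by East and FitzGerald \cite{EF} and East \cite{E14}.

A second line of work begins with Sierpi\'nski's theorem that any countably many transformations of an infinite set are composites of just two \cite{Sier,Banach}. Galvin proved the same for permutations \cite{Galvin}. For partial bijections it was proved by Higgins, Howie, Mitchell and Ru\v skuc with inverses allowed \cite{HHMR}, and by Hyde and P\'eresse without them \cite{HP}. Such results are closely related to the Bergman property \cite{Bergman,MMR}.

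East \cite{East} carried out both programmes for the partial Brauer monoid $\PB$ on an infinite set $X$. Write $\G$, $\G^L$ and $\G^R$ for its monoids of units, left units and right units, and $\E$ for the submonoid generated by its idempotents. Put
\[
\F=\gen{\E\cup\G},\qquad \F^L=\gen{\E\cup\G^L},\qquad \F^R=\gen{\E\cup\G^R}.
\]
He described these monoids, found all the relative ranks among them, and deduced their Sierpi\'nski ranks. The result he singles out is that $\PB$ itself has Sierpi\'nski rank $2$.

This article reproves all the main results of \cite{East}; see Table~\ref{tab}. We know of no proofs of them other than the original ones, which we shorten in three ways.
\begin{itemize}
\item The original proof that $\PB$ has Sierpi\'nski rank $2$ adapts that of \cite{HP}. It needs a prior reduction to four generators, two lemmas on involutions, and a generator built in stages so as to avoid circularity. We store the whole given sequence in one involution $\theta$, and note that a shift $\al$ and the element $\al^*\theta$ together generate both $\al^*$ and $\theta$. This proof uses only the definitions and Lemma~\ref{lem:wire}.
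\item The original description of $\E$ uses decompositions into cycles and trails, together with results on finite partial Brauer monoids \cite{DEG} and on partition monoids \cite{EF}. We replace all of these by Lemma~\ref{lem:move} and a count of supports.
\item The relative ranks were found by separate constructions for the different pairs of monoids. Here the count in Lemma~\ref{lem:count} and the rule in Lemma~\ref{lem:glue} lead to criteria for arbitrary generating sets, from which the ranks can be read off.
\end{itemize}

Several ingredients come from \cite{East} and are proved again here. These include the inequalities of Section~\ref{sec:PB}, Lemma~\ref{lem:wire}, and the method of examining the first or last large factor of a product. The one external theorem we use is Galvin's, and only in Theorem~\ref{thm:others}. Two classification statements in \cite{East}, Theorems 7.14(ii) and 7.17(ii), are false as stated. We prove corrected forms (Remark~\ref{rem:correct}); no rank is affected.

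\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Here & Content & In \cite{East}\\
\hline
\eqref{eq:units} & Elements of $\G$ and $\G^L$ & 4.1\\
Theorem \ref{thm:E} & Elements of $\E$ & 5.8\\
Theorem \ref{thm:F} & Elements of $\F$ and $\F^L$ & 6.1, 6.6\\
\hline
Theorem \ref{thm:PB} & Relative ranks of $\PB$ & 4.7, 4.9, 5.12, 6.3, 7.1\\
Theorem \ref{thm:GL} & Relative rank of $\G^L$ & 4.12\\
Theorems \ref{thm:gen}, \ref{thm:ranks} & Relative ranks of $\F$ and $\F^L$ & 6.5, 6.16, 7.6, 7.7, 7.14, 7.17\\
\hline
Theorem \ref{thm:SR} & Sierpi\'nski and Bergman for $\PB$ & 8.3\\
Theorem \ref{thm:others} & The same for the submonoids & 8.8\\
\hline
\end{tabular}
\caption{The main results. Statements about $\G^R$ and $\F^R$ follow by reflection.}
\label{tab}
\end{table}

Maps act on the right, and $\N=\{0,1,2,\ldots\}$. We write $\gen U$ for the subsemigroup generated by $U$. The \emph{relative rank} $\rr SA$ is the least size of a set $U\sub S$ with $S=\gen{A\cup U}$. We fix an infinite set $X$, put $\ka=|X|$, and let
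\[
\Lambda=\{1\}\cup\{\mu:\mu\text{ a cardinal},\ \aleph_0\le\mu\le\ka\}.
\]
Thus $|\Lambda|=1+\rho$, where $\rho$ counts the infinite cardinals up to $\ka$. If $\mu\in\Lambda$, then a finite sum of cardinals below $\mu$ is below $\mu$. Every cardinal up to $\ka$ is a finite (possibly empty) sum of members of $\Lambda$.

\section{Partial Brauer monoids}\label{sec:PB}

This section recalls the definitions and records how the basic parameters behave under multiplication.

An element of $\PB$ is a graph with all degrees at most $1$, whose vertices form an upper row $X$ and a lower row $X'=\{x':x\in X\}$. Its components, or \emph{blocks}, are \emph{transversals} $\{x,y'\}$, \emph{hooks} (edges within one row) and \emph{singletons}. To form $\al\be$, identify the lower row of $\al$ with the upper row of $\be$, and join two vertices of the outer rows whenever a path connects them. Reflection $\al\mapsto\al^*$ interchanges the rows. It satisfies $(\al\be)^*=\be^*\al^*$ and $\al\al^*\al=\al$, so every statement has a \emph{dual}.

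The transversals of $\al$ define a bijection $x\mapsto x\al$ between subsets $\Dom(\al)$ and $\Codom(\al)$ of $X$. We identify graphs without hooks with partial bijections. Two facts will be used without comment. First, $x(\al\be)=(x\al)\be$ whenever the right side is defined. Second, the upper non-transversals of $\al$ and the lower non-transversals of $\be$ are blocks of $\al\be$.

Let $t(\al)$, $h(\al)$ and $s(\al)$ count the transversals, upper hooks and upper singletons of $\al$. The \emph{defect} of $\al$ is
\[
d(\al)=|X\sm\Dom(\al)|=2h(\al)+s(\al).
\]
We write $h^*$, $s^*$ and $d^*$ for the corresponding parameters of the lower row.

Call $\al$ \emph{vertical} if $x\al=x$ for all $x\in\Dom(\al)$. Vertical graphs are idempotent. A \emph{projection} is a vertical graph equal to its reflection. For any $\al$, the product $\al\al^*$ is the projection with the same upper non-transversals as $\al$. So $d(\al)=0$ implies $\al\al^*=1$, and conversely $\al\be=1$ forces $d(\al)=0$. Hence the right and left units are
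\begin{equation}\label{eq:units}
\G^R=\{\al:d(\al)=0\}\qquad\text{and}\qquad\G^L=\{\al:d^*(\al)=0\},
\end{equation}
and $\G=\G^L\cap\G^R$ is the symmetric group on $X$.

\begin{lemma}\label{lem:count}
For any $\al,\be\in\PB$ there are cardinals $m,n,n^*$ such that
\[
d^*(\al)=m+n^*,\qquad d(\be)=m+n,\qquad d(\al\be)=d(\al)+n,\qquad d^*(\al\be)=d^*(\be)+n^*.
\]
\end{lemma}

\begin{proof}
Put $A=\Codom(\al)$ and $B=\Dom(\be)$. A transversal of $\al\be$ comes from a path that enters the middle row in $A$ and leaves it in $B$. These paths give a bijection from the set $A_0\sub A$ of entry points to the set $B_0\sub B$ of exit points. It is defined on all of $A\cap B$ and is the identity there, so $|A_0\sm B|=|B_0\sm A|$. Take
\[
n=|A\sm A_0|,\qquad n^*=|B\sm B_0|,\qquad m=|X\sm(A\cup B)|+|A_0\sm B|.
\]
Then $X\sm B$ is the disjoint union of $X\sm(A\cup B)$, $A_0\sm B$ and $A\sm A_0$, so $d(\be)=m+n$. Also $\al$ maps $\Dom(\al)\sm\Dom(\al\be)$ onto $A\sm A_0$, so $d(\al\be)=d(\al)+n$. The other two equations are dual.
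\end{proof}

\begin{lemma}\label{lem:ineq}
For any $\al,\be\in\PB$,
\begin{itemize}
\item[\rm(i)] $t(\al\be)\le t(\al)$ and $t(\al\be)\le t(\be)$;
\item[\rm(ii)] $q(\al\be)\le q(\al)+q(\be)$ for $q=d,d^*,h,h^*$;
\item[\rm(iii)] $q(\al)\le q(\al\be)$ and $q(\be)\le q(\al\be)+d^*(\al)$ for $q=h,s$.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct blocks of $\al\be$ come from disjoint paths. The path of a transversal uses a transversal of each factor, which gives (i). The path of an upper hook uses an upper hook of some factor. With its dual and Lemma~\ref{lem:count}, this gives (ii). The first inequality in (iii) is clear. For the second, all but at most $d^*(\al)$ upper non-transversals of $\be$ lie inside $\Codom(\al)$, and each of those yields a block of the same kind in $\al\be$.
\end{proof}

\begin{cor}\label{cor:factor}
Let $\ga=\ga_1\cdots\ga_k$ and $\mu\in\Lambda$.
\begin{itemize}
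\item[\rm(i)] If $q$ is one of $d,d^*,h,h^*$ and $q(\ga)\ge\mu$, then $q(\ga_i)\ge\mu$ for some $i$.
\item[\rm(ii)] If $d^*(\ga)<\mu\le d(\ga)$, then $d^*(\ga_i)<\mu\le d(\ga_i)$ for some $i$.
\item[\rm(iii)] If $d^*(\ga_i)\le d(\ga_i)$ for all $i$, then $d^*(\ga)\le d(\ga)$, and $d(\ga_i)\le d(\ga)$ for all $i$.
\item[\rm(iv)] If all $d(\ga_i)$ and $d^*(\ga_i)$ are finite, then $d(\ga)-d^*(\ga)=\sum_i\big(d(\ga_i)-d^*(\ga_i)\big)$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:ineq}(ii), and (iv) from Lemma~\ref{lem:count}.

For (ii), take the last $i$ with $d(\ga_i)\ge\mu$, and put $\de=\ga_{i+1}\cdots\ga_k$, so that $d(\de)<\mu$. Lemma~\ref{lem:count}, applied to $\ga_i$ and $\de$, gives $d^*(\ga_i)=m+n^*\le d(\de)+d^*(\ga_i\de)\le d(\de)+d^*(\ga)<\mu$.

For (iii), by induction it suffices to treat two factors $\al,\be$. Then $d(\al\be)\ge d(\al)$, and
\[
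d(\al\be)=d(\al)+n\ge m+n^*+n=d(\be)+n^*\ge d^*(\al\be).\qedhere
\]
\end{proof}

\section{Units}

We first factorise $\PB$ through $\G$, and then set up a calculus for the submonoids containing $\G$. The first lemma and its construction are those of \cite[Lemma 4.3]{East}.

\begin{lemma}\label{lem:wire}
If $\al\in\G^R$, $\be\in\G^L$ and $h^*(\al)=h(\be)=\ka$, then $\PB=\al\G\be$.
\end{lemma}

\begin{proof}
Let $\ga\in\PB$. We seek a perfect matching $\pi$ between the lower row of $\al$ and the upper row of $\be$ such that $\al\pi\be=\ga$. Treat each block of $\ga$ as follows, never using a hook twice.
\begin{itemize}
\item For a transversal $\{x,y'\}$, match $x\al$ with $y\be^{-1}$.
\item For an upper hook $\{x,y\}$, match $x\al$ and $y\al$ with the two ends of a hook of $\be$.
\item For an upper singleton $\{x\}$, start at $x\al$ an infinite path that runs alternately through hooks of $\be$ and hooks of $\al$.
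\item For lower hooks and singletons, proceed dually.
\end{itemize}
There are at most $\ka$ blocks, and each needs only countably many hooks. So we can leave $\ka$ hooks of each of $\al$ and $\be$ unused. Each row then has $\ka$ unmatched vertices, which we match arbitrarily. Every block of $\ga$ is now a block of $\al\pi\be$.
\end{proof}

The \emph{upper} and \emph{lower shapes} of $\al$ are the pairs $(h(\al),s(\al))$ and $(h^*(\al),s^*(\al))$. They lie in the additive monoid $C$ of pairs of cardinals at most $\ka$, which is generated by the pairs $(\mu,0)$ and $(0,\mu)$ with $\mu\in\Lambda$. The \emph{size} of a shape is $|(a,b)|=2a+b$.

For $u,v\in C$, let $[u\mid v]$ be the set of graphs with $\ka$ transversals, upper shape $u$ and lower shape $v$. This set is non-empty. Any two of its members differ by a permutation of each row, so it is a single double coset $\G\al\G$. Given a submonoid $M\supseteq\G$, we write $u\to v$ if $M$ meets, and hence contains, $[u\mid v]$.

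\begin{lemma}\label{lem:glue}
If $u\to v+p$ and $u_1+p_1\to v_1$, where $|p|=|p_1|$, then $u+u_1\to v+v_1$.
\end{lemma}

\begin{proof}
Partition $X$ into sets $P,V,U,T$ of sizes $|p|,|v|,|u_1|,\ka$. Choose $\al\in[u\mid v+p]$ whose lower non-transversals fill $P$ with shape $p$ and $V$ with shape $v$, and whose codomain is $U\cup T$. Choose $\be\in[u_1+p_1\mid v_1]$ whose upper non-transversals fill $P$ with shape $p_1$ and $U$ with shape $u_1$, and whose domain is $V\cup T$. In $\al\be$ the blocks on $P$ disappear, those on $U$ are carried to the upper row, and those on $V$ to the lower row. The points of $T$ give $\ka$ transversals. So $\al\be\in[u+u_1\mid v+v_1]$.
\end{proof}

We call the case $p=p_1=0$ \emph{adding}, and the case $v=u_1=0$ \emph{splicing}.

\begin{thm}\label{thm:GL}
For $\Om\sub\G^L$, we have $\G^L=\gen{\G\cup\Om}$ if and only if $\Om$ meets $[(\mu,0)\mid0]$ and $[(0,\mu)\mid0]$ for all $\mu\in\Lambda$. Hence $\rr{\G^L}{\G}=2+2\rho$.
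\end{thm}

\begin{proof}
If $\al\in\G^L$, then the upper non-transversals of $\al\be$ are those of $\al$ together with a copy of those of $\be$. So the upper shape is a homomorphism from $\G^L$ onto $C$, whose fibres are the double cosets $[u\mid0]$. Thus $\G^L=\gen{\G\cup\Om}$ precisely when the upper shapes of the members of $\Om$ generate the monoid $C$. The pairs $(\mu,0)$ and $(0,\mu)$ generate $C$, and any finite sum equal to one of them has that pair as a term.
\end{proof}

\section{Idempotents}

In this section we describe $\E$. Put $\Fix(\al)=\{x\in\Dom(\al):x\al=x\}$, and let
\[
\Supp(\al)=X\sm\Fix(\al)\qquad\text{and}\qquad\sh(\al)=|\Dom(\al)\sm\Fix(\al)|.
\]

Call a partial bijection $f$ \emph{routable} if all its edges $\{a,(af)'\}$ occur in one element of $\E$. Composites of routable maps are routable. A bijection $f:A\to B$ between subsets of $X$ is a \emph{move} if the set $A_1=\{a\in A:af\ne a\}$ satisfies
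\[
A_1f\cap A=\varnothing\qquad\text{and}\qquad|X\sm(A\cup B)|\ge|A_1|.
\]
The next lemma is the familiar straightening of a zigzag, which also underlies the figures in \cite[Section 5]{East}.

\begin{lemma}\label{lem:move}
Every move is routable.
\end{lemma}

\begin{proof}
Choose distinct points $c_a\in X\sm(A\cup B)$ for $a\in A_1$. Let $\ve_1$ be vertical with domain $A$ and lower hooks $\{c_a',(af)'\}$. Let $\ve_2$ be vertical with domain $B$ and upper hooks $\{a,c_a\}$; this is possible because $B=(A\sm A_1)\cup A_1f$ misses $A_1$. The product $\ve_1\ve_2$ fixes $A\sm A_1$. For $a\in A_1$, the path from $a$ visits the middle vertices $a,c_a,af$ and ends at $(af)'$.
\end{proof}

\begin{thm}\label{thm:E}
An element $\al\in\PB$ lies in $\E$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $d(\al)\le1$ and $\sh(\al)=0$;
\item[\rm(b)] $d(\al)\ge2$ and $\Supp(\al)$ is finite;
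\item[\rm(c)] $d(\al)=d^*(\al)\ge\max(\aleph_0,\sh(\al))$.
\end{itemize}
Moreover, $\E$ is generated by projections, and $d(\al)=d^*(\al)$ for all $\al\in\E$.
\end{thm}

\begin{proof}
An idempotent $\ve$ satisfies $\ve=\ve(\ve\ve)^*\ve=(\ve\ve^*)(\ve^*\ve)$. So any $\al\in\E$ is a product of projections $\ve_1\cdots\ve_k$. Corollary~\ref{cor:factor}(iii) and its dual give $d(\al)=d^*(\al)\ge d(\ve_i)$ for all $i$. Since $\Supp(\al)\sub\bigcup_i\Supp(\ve_i)$ and $|\Supp(\ve_i)|=d(\ve_i)$, we get
\[
|\Supp(\al)|\le k\,d(\al).
\]
Thus (c) holds if $d(\al)$ is infinite, and (b) holds if $2\le d(\al)<\aleph_0$. If $d(\al)\le1$, then no $\ve_i$ has a hook. So $\al$ is a product of partial identity maps, and (a) holds.

Conversely, in case (a) the graph $\al$ is vertical, hence idempotent. In the other cases it suffices to show that the map $x\mapsto x\al$ is routable. Indeed, if $\eta\in\E$ contains the transversals of $\al$, then $(\al\al^*)\eta(\al^*\al)\in\E$ contains every block of $\al$, and so equals $\al$. We place a token on each $x\in\Dom(\al)$ and bring it to $x\al$ by finitely many moves. The tokens on $\Fix(\al)$ stay where they are.

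In case (b), the other tokens will remain in the finite set $\Supp(\al)$, which always has $d(\al)\ge2$ vacant points. Sending one token to a vacant point is therefore a move. Take a misplaced token. If its destination is occupied, the occupant is also misplaced, and we send the occupant to a vacant point. Then we send the first token to its destination. This reduces the number of misplaced tokens, so the process ends.

In case (c), put $\lam=d(\al)$ and $A=\Dom(\al)\sm\Fix(\al)$. The sets $U=X\sm\Dom(\al)$ and $V=X\sm\Codom(\al)$ have size $\lam\ge|A|$. Choose pairwise disjoint sets $U_1,U_2\sub U$ and $V_1,V_2\sub V$ with $|U_1|=|V_1|=|A|$ and $|U_2|=|V_2|=\lam$. They can be found in $U\cap V$ if this has size $\lam$, and in $U\sm V$ and $V\sm U$ otherwise. Send the tokens on $A$ first to $U_1$, then to $V_1$, and then to their destinations. Each step is a move, since $U_2$ is vacant throughout the first two and $V_2$ throughout the third.
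\end{proof}

\section{Idempotents and units}

We now describe $\F$ and $\F^L$, and then find the remaining relative ranks. Write $E$ for the set of idempotents of $\PB$.

\begin{thm}\label{thm:F}
We have $\F^L=E\G^L=\{\al:d^*(\al)\le d(\al)\}$ and $\F=E\G=\G E=\{\al:d^*(\al)=d(\al)\}$.
\end{thm}

\begin{proof}
The two sets defined by defects are submonoids, by Corollary~\ref{cor:factor}(iii) and its dual. Both contain $\E$, so they contain $\F^L$ and $\F$ respectively. If $d^*(\al)\le d(\al)$, extend the map $x\al\mapsto x$ to an injection $\phi:X\to X$, taking $\phi$ bijective if $d^*(\al)=d(\al)$. Then $\al\phi$ is vertical and $\al=(\al\phi)\phi^*$. So $\al\in E\G^L$, and $\al\in E\G$ in the case of equality. Reflecting gives $\F=\G E$.
\end{proof}

This proof is also valid for finite $X$. By Corollary~\ref{cor:factor}(iii), for any product in $\F^L$,
\begin{equation}\label{eq:bound}
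d^*(\ga_i)\le d(\ga_i)\le d(\ga_1\cdots\ga_k)\qquad\text{for all $i$.}
\end{equation}
In particular, within $\F^L$ every factor of a unit is a unit.

\begin{thm}\label{thm:PB}
The relative rank of $\PB$ is $2$ modulo each of $\G,\E,\F$, and is $1$ modulo each of $\G^L,\F^L$. More precisely, up to interchanging $\al$ and $\be$,
\begin{itemize}
\item[\rm(i)] $\PB=\gen{\G\cup\{\al,\be\}}$ if and only if $\al\in\G^R$, $\be\in\G^L$ and $h^*(\al)=h(\be)=\ka$;
\item[\rm(ii)] for $\Q=\E$ or $\F$, $\PB=\gen{\Q\cup\{\al,\be\}}$ if and only if $\al\in\G^R$, $\be\in\G^L$ and $d^*(\al)=d(\be)=\ka$;
\item[\rm(iii)] $\PB=\gen{\G^L\cup\{\al\}}$ if and only if $\al\in\G^R$ and $h^*(\al)=\ka$;
\item[\rm(iv)] $\PB=\gen{\F^L\cup\{\al\}}$ if and only if $\al\in\G^R$ and $d^*(\al)=\ka$.
\end{itemize}
\end{thm}

\begin{proof}
The condition in (i) suffices by Lemma~\ref{lem:wire}. Under the condition in (ii), any $\ga$ equals $\al(\al^*\ga\be^*)\be$, and the middle factor has $d=d^*=\ka$, so lies in $\E$. Taking $\be=\al^*$ gives sufficiency in (iii) and (iv).

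Conversely, by Corollary~\ref{cor:factor}(i) and the dual of Corollary~\ref{cor:factor}(ii), every generating set of $\PB$ contains an element with each of the properties
\[
\text{(a) } d=0<d^*,\qquad\text{(b) } d<\ka=d^*,\qquad\text{(c) } h^*=\ka.
\]
The same holds for the dual properties. No element of $\F^L$ satisfies (a) or (b), and no left unit satisfies (c). This settles the claims about $\G^L$ and $\F^L$.

To $\G$, $\E$ or $\F$ we must add some $\al$ satisfying (a), and a different $\be$ satisfying its dual. As $\be$ is a left unit, it satisfies neither (b) nor (c). So if nothing else is added, then $\al$ satisfies (b), and also (c) in the case of $\G$. The conditions on $\be$ are dual.
\end{proof}

Generation of $\F$ and $\F^L$ is governed by four families of sets. For $\mu\in\Lambda$, put
\begin{align*}
H_\mu&=\{\al\in\F:t(\al)=\ka,\ s(\al)<\mu=h(\al)\},\\
S_\mu&=\{\al\in\F:t(\al)=\ka,\ h(\al)<\mu=s(\al)\},\\
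K_\mu&=\{\al\in\F:t(\al)=\ka,\ h^*(\al)=\mu,\ d(\al)=2\mu\},\\
D_\mu&=\{\al\in\F^L:d^*(\al)<\mu=d(\al)\}.
\end{align*}
These sets are non-empty and contain no units. Members of $D_\mu$ also have $\ka$ transversals, since their value of $d^*$ is below $\ka$. We write $H_\mu^*$ and $S_\mu^*$ for the reflections of $H_\mu$ and $S_\mu$.

\begin{lemma}\label{lem:nec}
If a product $\ga=\ga_1\cdots\ga_k$ of elements of $\F^L$ lies in one of the sets $H_\mu,S_\mu,K_\mu,D_\mu$, then some factor lies in the same set.
\end{lemma}

\begin{proof}
Every factor has $\ka$ transversals and satisfies \eqref{eq:bound}. The case of $D_\mu$ now follows from Corollary~\ref{cor:factor}(ii). If $\ga\in K_\mu$, then some factor has $h^*\ge\mu$. For that factor $2\mu\le2h^*\le d^*\le d\le2\mu$, so it lies in $K_\mu$.

Suppose $\ga$ lies in $H_\mu$ or $S_\mu$, and let $q$ be whichever of $s,h$ has $q(\ga)<\mu$. Take the first $i$ with $d^*(\ga_i)\ge\mu$, and put $\de=\ga_1\cdots\ga_{i-1}$, so that $d^*(\de)<\mu$. Lemma~\ref{lem:ineq}(iii) and \eqref{eq:bound} give
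\[
q(\ga_i)\le q(\ga)+d^*(\de)<\mu\qquad\text{and}\qquad\mu\le d^*(\ga_i)\le d(\ga_i)\le d(\ga).
\]
Unless the set is $H_1$, we have $d(\ga)=\mu$, and these inequalities put $\ga_i$ in the same set as $\ga$. For $H_1$ they give $s(\ga_i)=0$ and $h(\ga_i)=1$. In this case the integers $d(\ga_j)-d^*(\ga_j)$ are non-negative, and their sum is $0$ by Corollary~\ref{cor:factor}(iv). So $\ga_i\in\F$, and hence $\ga_i\in H_1$.
\end{proof}

\begin{lemma}\label{lem:suff}
Let $M$ be a submonoid of $\PB$ that contains $\G$ and meets every $H_\mu$ and $S_\mu$.
\begin{itemize}
\item[\rm(i)] For each $u\in C$ there is $v\in C$ with $|v|=|u|$ and $u\to v$.
\item[\rm(ii)] If $M$ also meets every $H_\mu^*$ and $S_\mu^*$, then $\F\sub M$.
\item[\rm(iii)] If $M$ also meets every $K_\mu$ and $D_\mu$, then $\F^L\sub M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). Let $T$ be the set of shapes $u$ with this property. By adding, $T$ is a submonoid of $C$. By Lemma~\ref{lem:glue}, if $u$ and $u_1+p_1$ lie in $T$ and $|u|=|p_1|$, then $u_1+u\in T$. That is, a summand may be exchanged for any member of $T$ of the same size.

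We show by induction on $\mu\in\Lambda$ that $(\mu,0)$ and $(0,\mu)$ lie in $T$. The induction hypothesis gives $(\lam,0),(0,\lam)\in T$ for all cardinals $\lam<\mu$. From $S_\mu$ we get $(\lam,\mu)\in T$ for some $\lam<\mu$. Exchanging $(\lam,0)$ for $(0,2\lam)$ gives $(0,\mu)\in T$. From $H_\mu$ we get $(\mu,\lam)\in T$ for some $\lam<\mu$. If $\lam\ne0$, then $\mu$ is infinite, so doubling gives $(\mu,2\lam)\in T$. Exchanging $(0,2\lam)$ for $(\lam,0)$ gives $(\mu,0)\in T$.

(ii). Splicing (i) with its dual gives $u\to v$ whenever $|u|=|v|$. So $M$ contains all elements of $\F$ with $\ka$ transversals. Any other $\ga\in\F$ has $d(\ga)=d^*(\ga)=\ka$. In each row of $\ga$, split the non-transversals into two families, each covering $\ka$ vertices. After multiplying $\ga$ by a unit, we may assume that the first families cover $Y$ and $Y'$ for the same set $Y\sub X$. Let $\ga_1$ agree with $\ga$ on $Y\cup Y'$ and with $1$ elsewhere, and let $\ga_2$ agree with $1$ on $Y\cup Y'$ and with $\ga$ elsewhere. Both have $t=d=d^*=\ka$, so $\ga=\ga_1\ga_2\in M$.

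(iii). By adding, $N=\{u\in C:u\to0\}$ is a submonoid. By (i) and splicing, whether $u$ lies in $N$ depends only on $|u|$. Let $\mu\in\Lambda$, and suppose inductively that $N$ contains all shapes of size below $\mu$. From $D_\mu$ we get $u\to v$ with $|v|<\mu=|u|$. Splicing with $v\to0$ gives $u\in N$. Hence $N=C$, which means that $\G^L\sub M$.

As $\F^L=\gen{\F\cup\G^L}$, it remains to check the hypothesis of (ii). We have $H_1^*=K_1$ and $S_1^*=S_1$. For infinite $\mu$, take $\al\in M\cap K_\mu$. If $Z\sub X\sm\Codom(\al)$, then there is a bijection $\zeta:X\sm Z\to X$, and $\zeta\in\G^L\sub M$. Up to relabelling the lower row, $\al\zeta$ is obtained from $\al$ by erasing the vertices in $Z'$. Erasing the lower singletons gives an element of $H_\mu^*$. Erasing these and one end of every lower hook gives an element of $S_\mu^*$.
\end{proof}

\begin{thm}\label{thm:gen}
In each statement, $\Om$ is a subset of the monoid being generated.
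\begin{itemize}
\item[\rm(i)] $\F=\gen{\G\cup\Om}$ if and only if $\Om$ meets every $H_\mu$, $S_\mu$, $H_\mu^*$ and $S_\mu^*$.
\item[\rm(ii)] $\F^L=\gen{\G\cup\Om}$ if and only if $\Om$ meets every $H_\mu$, $S_\mu$, $K_\mu$ and $D_\mu$.
\item[\rm(iii)] $\F^L=\gen{\G^L\cup\Om}$ if and only if $\Om$ meets every $H_\mu$, $S_\mu$ and $K_\mu$.
\item[\rm(iv)] $\F^L=\gen{\F\cup\Om}$ if and only if $\Om$ meets every $D_\mu$.
\item[\rm(v)] For $\Q=\F$ or $\F^L$, $\Q=\gen{\E\cup\Om}$ if and only if $\G=\gen{\G\cap\Om}$ and $\Q=\gen{\F\cup\Om}$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:nec}, its dual, and Lemma~\ref{lem:suff}. For (iii) and (iv), apply (ii) to $\G^L\cup\Om$ and $\F\cup\Om$. Of the sets listed in (ii), $\G^L$ meets exactly the $D_\mu$, and $\F$ meets exactly the others.

In (v), the conditions clearly suffice, and the second is clearly necessary. Factors of units are units, and $\E\cap\G=\{1\}$ by Theorem~\ref{thm:E}. So if $\Q=\gen{\E\cup\Om}$, then $\gen{\G\cap\Om}$ contains $\G\sm\{1\}$, and hence all of $\G$.
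\end{proof}

\begin{thm}\label{thm:ranks}
We have
\begin{gather*}
\rr{\F}{\G}=\rr{\F^L}{\G^L}=2+2\rho,\qquad\rr{\F^L}{\G}=3+3\rho,\\
\rr{\F^L}{\F}=1+\rho,\qquad\rr{\F}{\E}=\rr{\F^L}{\E}=2^\ka.
\end{gather*}
\end{thm}

\begin{proof}
The sets $H_\mu,S_\mu,D_\mu$ $(\mu\in\Lambda)$ are pairwise disjoint, which gives the lower bounds in the first four cases. These are attained because $[(\mu,0)\mid(\mu,0)]\sub H_\mu\cap H_\mu^*\cap K_\mu$ and $[(0,\mu)\mid(0,\mu)]\sub S_\mu\cap S_\mu^*$. The last two cases follow from Theorem~\ref{thm:gen}(v), since $|\G|=|\PB|=2^\ka$ is uncountable.
\end{proof}

\begin{rem}\label{rem:correct}
Suppose $\rho$ is finite. In parts (i) and (iii) of Theorem~\ref{thm:gen}, a smallest $\Om$ consists of one $\al_\mu\in H_\mu$ and one $\be_\mu\in S_\mu$ for each $\mu$. In part (ii) it also has one member of each $D_\mu$. Comparing defects, the remaining condition in (i) says that one of $\al_\mu,\be_\mu$ lies in $H_\mu^*$ and the other in $S_\mu^*$. This is \cite[Theorem 6.16(ii)]{East}. The remaining condition in (ii) and (iii) says that
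\[
h^*(\al_\mu)=\mu\quad\text{or}\quad h^*(\be_\mu)=\mu.
\]
Theorems 7.14(ii) and 7.17(ii) of \cite{East} require in addition that the other element has $s^*=\mu$. For infinite $\mu$ this is not necessary, as we may take $\al_\mu\in[(\mu,0)\mid(\mu,0)]$ and $\be_\mu\in[(0,\mu)\mid(\mu,0)]$. The discrepancy arises in \cite[Lemma 7.10(ii)]{East}, which overlooks that a left unit can cut lower hooks into singletons.
\end{rem}

\section{Sierpi\'nski rank and the Bergman property}

The \emph{Sierpi\'nski rank} $\SR(S)$ of a semigroup $S$ is the least integer $r$ such that each countable subset of $S$ lies in an $r$-generated subsemigroup, or $\infty$ if there is no such $r$. We say $S$ has the \emph{Bergman property} if, for every generating set $U$, the lengths of the elements of $S$ over $U$ are bounded.

We treat $\PB$ first. Storing a sequence on disjoint blocks goes back to \cite{Sier,Banach}, and using finite order to obtain inverses to \cite{Galvin}. The shift, the map from a tail onto the first block, and the use of involutions to hold data all appear in \cite{HP}. The step we have not seen elsewhere is the choice of second generator in \eqref{eq:trick}.

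\begin{lemma}\label{lem:words}
There are semigroup words $w_0,w_1,\ldots$ in two letters with the following property. For all $\ga_0,\ga_1,\ldots\in\PB$ there are $\al,\be\in\PB$ such that $\ga_n=w_n(\al,\be)$ for every $n$.
\end{lemma}

\begin{proof}
Partition $X$ into sets $X_0,X_1,\ldots$ of size $\ka$. Let $\al\in\G^R$ map each $X_i$ onto $X_{i+1}$, and pair off $X_0'$ into hooks. By Lemma~\ref{lem:wire} there are $\pi_n\in\G$ with $\ga_n=\al\pi_n\al^*$.

Put $Y=X_3\cup X_4\cup\cdots$, and fix a bijection $\phi:Y\to X_0$. Then $f_n:x\mapsto x\al^3\phi\al^n$ is a bijection $X\to X_n$. Define $\pi\in\G$ by
\[
(xf_n)\pi=(x\pi_n)f_n\qquad(x\in X,\ n\in\N).
\]
Let $\theta\in\G$ be the involution that interchanges $Y$ with $X_0$, and $X_1$ with $X_2$, by
\[
y\leftrightarrow y\phi\quad(y\in Y)\qquad\text{and}\qquad xf_1\leftrightarrow(x\pi)f_2\quad(x\in X).
\]
The graph $\si_n=\al^3\theta\al^n$ sends each $x$ to $xf_n$. Following transversals, we find that
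\[
\si_1\theta\si_2^*=\pi\qquad\text{and}\qquad\si_n\pi\si_n^*=\pi_n;
\]
these are equalities of graphs, because the edges of a permutation cover every vertex. Thus
\[
\ga_n=\al\,\si_n\,\si_1\theta\si_2^*\,\si_n^*\,\al^*.
\]
Since $\si_n^*=(\al^*)^n\theta(\al^*)^3$, this is a word in $\al,\al^*,\theta$ that depends only on $n$. Finally, put
\begin{equation}\label{eq:trick}
\be=\al^*\theta.
\end{equation}
As $\al\al^*=\theta^2=1$, we have $\theta=\al\be$ and $\al^*=\be\theta=\be\al\be$. Substituting these gives $w_n$.
\end{proof}

\begin{thm}\label{thm:SR}
The monoid $\PB$ has Sierpi\'nski rank $2$ and has the Bergman property.
\end{thm}

\begin{proof}
Lemma~\ref{lem:words} gives $\SR(\PB)\le2$, and equality holds because $\PB$ is not commutative. For the Bergman property we use the standard distortion argument (cf.\ \cite{MMR}). If lengths over a generating set $U$ are unbounded, choose $\ga_n$ of length greater than $n|w_n|$ for each $n$. Take $\al,\be$ as in Lemma~\ref{lem:words}, and an integer $n$ that is at least the length of each. Then $\ga_n=w_n(\al,\be)$ has length at most $n|w_n|$, a contradiction.
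\end{proof}

\begin{rem}
The generators $\al,\be$ above have no singletons. The argument also shortens the proof of the Hyde--P\'eresse theorem for partial bijections. One omits the hooks of $\al$, and takes for $\pi_n$ any permutation extending $\al^*\ga_n\al$.
\end{rem}

For the submonoids we need Galvin's theorem \cite[Theorem 3.5]{Galvin}: every countable subset of $\G$ lies in a subgroup generated by two elements of finite order, and hence in a $2$-generated subsemigroup of $\G$. With it, we deduce the last theorem much as in \cite{East}.

\begin{thm}\label{thm:others}
\begin{itemize}
\item[\rm(i)] $\SR(\E)=\infty$.
\item[\rm(ii)] If $\ka=\aleph_n$ with $n\in\N$, then $\G^L,\G^R,\F$ have Sierpi\'nski rank $2n+6$, and $\F^L,\F^R$ have Sierpi\'nski rank $3n+8$. Otherwise all five have infinite Sierpi\'nski rank.
\item[\rm(iii)] None of $\E,\G^L,\G^R,\F,\F^L,\F^R$ has the Bergman property.
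\end{itemize}
\end{thm}

\begin{proof}
By duality we consider only $\E,\G^L,\F,\F^L$. These all lie in $\F^L$, so \eqref{eq:bound} applies.

(i). In $\E$, the factors of an element of finite defect have finite defect, and so have finite support by Theorem~\ref{thm:E}. Hence, in a finitely generated subsemigroup, the supports of all such elements lie in one finite set. So it cannot contain infinitely many projections of defect $1$.

(ii). Let $\Q$ be $\G^L$, $\F$ or $\F^L$. If $\ka=\aleph_n$, then $\rho=n+1$, so $r=\rr{\Q}{\G}$ equals $2n+4$, $2n+4$ or $3n+6$ respectively. Take $\Om$ of size $r$ with $\Q=\gen{\G\cup\Om}$. A countable subset of $\Q$ is generated by $\Om$ and countably many units, so Galvin's theorem gives $\SR(\Q)\le r+2$. Conversely, let $U\sub\Q$ be such that $\gen U$ contains $\Om$ and two non-commuting units. Factors of units are units, so $|U\cap\G|\ge2$. Also $\Q=\gen{\G\cup(U\sm\G)}$, so $|U\sm\G|\ge r$. Hence $\SR(\Q)=r+2$.

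If $\ka\ge\aleph_\omega$, choose $\ga_n\in\Q$ of defect $\aleph_n$ for each $n\in\N$. By Corollary~\ref{cor:factor}(i) and \eqref{eq:bound}, every factorisation of $\ga_n$ in $\Q$ has a factor of defect exactly $\aleph_n$. So no finite subset of $\Q$ generates all the $\ga_n$.

(iii). Let $\Q$ be any of the four monoids, and let $U$ consist of its elements whose defect is at most $2$ or infinite. A projection of finite non-zero defect is a product of projections with one upper non-transversal each. By Theorem~\ref{thm:GL}, $\G^L$ is generated by left units whose defect is at most $2$ or infinite. Hence $U$ generates $\Q$. For each $n$, the monoid $\Q$ has an element of defect $2n$. By \eqref{eq:bound} none of its factors has infinite defect, so by Lemma~\ref{lem:ineq}(ii) its length over $U$ is at least $n$.
\end{proof}

\end{document}
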